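# A SHORT PROOF OF COCYCLE SUPERRIGIDITY FOR PROFINITE ACTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\curvearrowright X=\varprojlim X_n$ be a profinite action. Suppose that a normal subgroup $\Gamma_0$ has relative property (T) in $\Gamma$ and acts ergodically, and that $\Gamma/\Gamma_0$ is finitely generated. A. Ioana proved that every cocycle with countable target then comes, up to cohomology, from some $X_n$. We give a short, self-contained proof, in which the untwisting map is read off from one averaged Hamming distance by means of the triangle inequality. The argument treats all of $\Gamma$ and all of $X$ at once, and remains valid when the $X_n$ are infinite. We also include a short deduction of orbit equivalence superrigidity.

## §0. Introduction.

An action is orbit equivalence (OE) superrigid if its partition into orbits essentially determines both the group and the action. Furman found the first examples, for higher rank lattices [Fu1]. Popa proved that Bernoulli actions of property (T) groups are OE superrigid by untwisting all their cocycles with countable targets [P]. Ioana then established a counterpart of Popa's theorem for profinite actions [I1]. Our aim is to give a simpler proof of Ioana's results, in their full generality.

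We first fix terminology. An inclusion $\Gamma_0\subset\Gamma$ of countable groups has *relative property* (T) if every unitary representation of $\Gamma$ with almost invariant unit vectors has a non-zero $\Gamma_0$-invariant vector. A probability measure preserving (p.m.p.) action is *profinite* if it is an inverse limit of actions on finite probability spaces. An *orbit equivalence* between $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ is an isomorphism of probability spaces $\theta:X\to Y$ with $\theta(\Gamma x)=\Lambda\theta(x)$ almost everywhere.

**Theorem A (OE superrigidity, [I1]).** *Let $\Gamma_0$ be a normal subgroup of a countable group $\Gamma$, such that $\Gamma_0\subset\Gamma$ has relative property (T) and $\Gamma/\Gamma_0$ is finitely generated. Let $\Gamma\curvearrowright X$ be a free profinite p.m.p. action whose restriction to $\Gamma_0$ is ergodic. Let $\theta:X\to Y$ be an orbit equivalence with a free ergodic p.m.p. action $\Lambda\curvearrowright Y$ of a countable group.*

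*Then there are finite index subgroups $\Gamma_1\subset\Gamma$ and $\Lambda_1\subset\Lambda$, ergodic components $X_1\subset X$ and $Y_1\subset Y$ of these subgroups, and an automorphism $\tau$ of $Y$ with $\tau(y)\in\Lambda y$ a.e., such that $\tau\circ\theta$ restricts to a conjugacy of $\Gamma_1\curvearrowright X_1$ onto $\Lambda_1\curvearrowright Y_1$.*

Theorem A follows from a statement about *cocycles*, that is, measurable maps $w:\Gamma\times X\to\Lambda$ with $w(\gamma_1\gamma_2,x)=w(\gamma_1,\gamma_2x)w(\gamma_2,x)$ almost everywhere. This statement does not require freeness.

**Theorem B (Cocycle superrigidity, [I1]).** *Let $\Gamma_0\subset\Gamma$ be as in Theorem A. Let $\Gamma\curvearrowright X=\varprojlim X_n$ be a profinite p.m.p. action, with quotient maps $r_n:X\to X_n$, whose restriction to $\Gamma_0$ is ergodic. Let $w:\Gamma\times X\to\Lambda$ be a cocycle into a countable group.*

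*Then there are $n$, a measurable map $\phi:X\to\Lambda$ and a cocycle $v:\Gamma\times X_n\to\Lambda$ such that*
$$\phi(\gamma x)^{-1}w(\gamma,x)\phi(x)=v(\gamma,r_n(x)),\qquad\text{for all }\gamma\in\Gamma\text{ and a.e. }x\in X.$$

We know of two earlier approaches to Theorem B. Both rest on a local rigidity lemma, which says that uniformly close cocycles are cohomologous ([I1, 2.1], following [P] and [Fu2]).

Ioana selects a good fibre of $r_n$, constructs a homomorphism on its stabilizer in $\Gamma_0$, and untwists $w$ there by local rigidity. He then transports the result to the other fibres. Finally, he passes from $\Gamma_0$ to $\Gamma$ by describing the invariant sets of finite index subgroups [I1, 1.4 and 1.5]. An exposition for a single fibre, with $\Gamma_0=\Gamma$, is given in [Co].

Furman's proof [Fu3, 5.21] is the one followed in [I2], [GIT] and [DIP]. For a translation action on a compact group $K$, it applies local rigidity to the right translates of $w$. It then shows, by a second use of ergodicity, that the resulting transfer functions form a local cocycle, and trivializes that cocycle. Further arguments are used to pass from a normal subgroup to the whole group, and from $K$ to $K/M$ (see [DIP, §§3–4]). This method also handles connected compact groups, which we do not consider.

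The proof below needs no local rigidity lemma, compact group or finite index subgroup, and has no separate extension step. The idea is as follows. Let $\Gamma$ act on $X\times\Lambda$ through $w$. Define the distance between two points of $X\times\Lambda$ to be the average frequency with which their $\Gamma_0$-translates have different $\Lambda$-coordinates. Distinct points above the same $x$ are at distance $1$, so $X\times\Lambda\to X$ behaves like a covering map. Relative property (T) makes the fibres of $r_n$ small on average, and ergodicity together with the triangle inequality makes them small in diameter. Each fibre is therefore evenly covered. The generators of $\Gamma$ keep the sheets small, so they permute them, and this is the assertion of Theorem B.

Several ingredients are borrowed. The representation and its almost invariant vectors (Lemma 1.1 and Part 1 below) are those of [I1]. Taking a vector of minimal norm and cutting it at height $1/2$ is the device behind [I1, 2.1]; compare [Hj], [P] and [Fu2]. Defining $\phi$ by a choice of base point also occurs in Furman's proof. Averaging pseudometrics along an action is a tool of Vershik's study of discrete spectrum (see [VPZ]), and the passage from an average bound to a uniform one resembles self-correction in [BLR]. What we add is the observation that the projection of Ioana's vector onto the $\Gamma_0$-invariant vectors obeys a triangle inequality, and that this inequality replaces the remaining steps of both earlier proofs.

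Section 1 contains notation and one computation. Theorem B is proved in Section 2, and Theorem A, together with its stable version, in Section 3.

## §1. Profinite actions.

*Conventions.* Probability spaces are standard. Since the groups are countable, we may discard an invariant null set and assume that actions and cocycles are Borel and satisfy their defining identities everywhere.

Let $\Gamma\curvearrowright(X,\mu)=\varprojlim X_n$ be profinite. We call the fibres of $r_n$ the **$n$-cells**, and discard those of measure zero. The $n$-cells form a finite partition which is permuted by $\Gamma$. These partitions refine one another and generate the $\sigma$-algebra, so the associated conditional expectations $E_n$ converge strongly to the identity on $L^2(X)$.

Let $\mu_x^n$ be the normalized restriction of $\mu$ to the $n$-cell containing $x$. On the set
$$R_n=\{(x,y)\in X\times X\mid r_n(x)=r_n(y)\}$$
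consider the probability measure $d\rho_n(x,y)=d\mu_x^n(y)\,d\mu(x)$. Since $\gamma_*\mu^n_x=\mu^n_{\gamma x}$, it is invariant under the diagonal action of $\Gamma$.

**1.1. Lemma.** *If $f$ is a measurable map from $X$ to a countable set $\Lambda$, then $\rho_n(\{(x,y)\mid f(x)=f(y)\})\to1$.*

*Proof.* Put $A_\lambda=f^{-1}(\{\lambda\})$. The measure in question equals
$$\sum_\lambda\rho_n(A_\lambda\times A_\lambda)=\sum_\lambda\langle E_n1_{A_\lambda},1_{A_\lambda}\rangle .$$
The terms are non-negative and tend to $\mu(A_\lambda)$. By Fatou's lemma, the lower limit of the sum is at least $1$. $\blacksquare$

## §2. Proof of cocycle superrigidity.

We keep the notation of Theorem B. Choose a finite set $S\subset\Gamma$, containing $e$, such that $S\cup\Gamma_0$ generates $\Gamma$.

Give $Z_n=R_n\times\Lambda$ the product of $\rho_n$ and the counting measure. The formula
$$\gamma(x,y,\lambda)=\big(\gamma x,\ \gamma y,\ w(\gamma,x)\lambda w(\gamma,y)^{-1}\big)$$
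defines a measure preserving action of $\Gamma$ on $Z_n$, hence a unitary representation $\pi(\gamma)f=f\circ\gamma^{-1}$ on $\bigoplus_nL^2(Z_n)$. Let $P$ be the orthogonal projection onto the $\Gamma_0$-invariant vectors; it preserves each summand. Let $\xi_n\in L^2(Z_n)$ be the indicator function of $R_n\times\{e\}$, which is a unit vector.

***Part 1.*** *For every $\gamma\in\Gamma$ we have $\langle P\xi_n,\pi(\gamma)\xi_n\rangle\to1$.*

*Proof of Part 1.* By Lemma 1.1,
$$\langle\pi(\gamma)\xi_n,\xi_n\rangle=\rho_n(\{(x,y)\mid w(\gamma,x)=w(\gamma,y)\})\to1,$$
so $\|\pi(\gamma)\xi_n-\xi_n\|\to0$ for all $\gamma$. As $\Gamma_0$ is normal, $P$ commutes with $\pi(\Gamma)$. If the vectors $(1-P)\xi_n$ were bounded away from $0$ along a subsequence, then normalizing them would give almost invariant unit vectors in the subrepresentation $\ker P$. Relative property (T) forbids this. Thus $\|P\xi_n-\xi_n\|\to0$, and the assertion follows. $\square$

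From now on we fix $n$ such that
$$\sum_{s\in S}\big|1-\langle P\xi_n,\pi(s)\xi_n\rangle\big|<\tfrac18 .\tag{2.a}$$
We write $R,\rho,\mu_x,Z,\xi$ without the index $n$, and "cell" means $n$-cell.

***Part 2.*** *There is a Borel function $\ell:Z\to[0,1]$, equal to $1-P\xi$ almost everywhere, such that for all $x,y,z$ in a common cell and all $\lambda,\kappa\in\Lambda$,*
$$\ell(x,y,\lambda)+\ell(x,y,\kappa)\geq1\quad\text{if }\lambda\neq\kappa,\tag{2.b}$$
$$\ell(x,y,\lambda\kappa^{-1})\leq\ell(x,z,\lambda)+\ell(y,z,\kappa).\tag{2.c}$$

*Proof of Part 2.* The function $1-\xi$ is the indicator of $\{\lambda\ne e\}$, so it satisfies both inequalities. Both are preserved by convex combinations and by pointwise upper limits. They are also preserved by composition with any $\gamma\in\Gamma$. For (2.b), this holds because $\gamma$ maps $\{(x,y)\}\times\Lambda$ bijectively onto $\{(\gamma x,\gamma y)\}\times\Lambda$. For (2.c), it holds because
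$$w(\gamma,x)\lambda\kappa^{-1}w(\gamma,y)^{-1}=\big(w(\gamma,x)\lambda w(\gamma,z)^{-1}\big)\big(w(\gamma,y)\kappa w(\gamma,z)^{-1}\big)^{-1}.$$

The closed convex hull of $\pi(\Gamma_0)\xi$ contains $P\xi$. Indeed, its unique element of minimal norm is $\Gamma_0$-invariant, and $P$ takes the constant value $P\xi$ on the hull. Hence there are convex combinations $\eta_k$ of the functions $\xi\circ\gamma$, $\gamma\in\Gamma_0$, which converge to $P\xi$ in norm and, after passing to a subsequence, almost everywhere. Take $\ell=\limsup_k(1-\eta_k)$. $\square$

***Part 3.*** *There is a Borel map $\phi:X\to\Lambda$ such that $u(x,y):=(x,y,\phi(x)\phi(y)^{-1})$ satisfies*
$$\ell(s\,u(x,y))<\tfrac12,\qquad\text{for all }s\in S\text{ and a.e. }(x,y)\in R.$$

*Proof of Part 3.* Define
$$L=\sum_{s\in S}\ell\circ s,\qquad d(x,y)=\inf_{\lambda\in\Lambda}L(x,y,\lambda),\qquad h(x)=\int d(x,z)\,d\mu_x(z).$$
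Each $\ell\circ s$ satisfies (2.c), hence so does $L$. It follows that $d(x,y)\le d(x,z)+d(y,z)$ for $x,y,z$ in a common cell. Averaging over $z$ gives
$$d(x,y)\leq h(x)+h(y),\qquad\text{for all }(x,y)\in R.\tag{2.d}$$

Up to null sets, $\ell$ is $\Gamma_0$-invariant. By normality the same is true of each $\ell\circ s$, and therefore of $L$, $d$ and $h$. Since $\Gamma_0$ acts ergodically, $h$ is equal to its integral on a conull Borel set $X'\subset X$. By (2.a),
$$\int_X h\,d\mu\leq\int_RL(x,y,e)\,d\rho(x,y)=\sum_{s\in S}\big(1-\langle P\xi,\pi(s)\xi\rangle\big)<\tfrac18 .$$
So (2.d) shows that $d(x,y)<1/4$ for *all* $x,y\in X'$ lying in a common cell.

Pick one point of $X'$ in each cell, and denote by $o(x)$ the point picked in the cell of $x$. For $x\in X'$, let $\phi(x)$ be the first $\lambda$, in a fixed enumeration of $\Lambda$, with $L(x,o(x),\lambda)<1/4$. Put $\phi=e$ outside $X'$. If $x,y\in X'$ lie in a common cell, then (2.c) for $L$, with $z=o(x)=o(y)$, gives $L(u(x,y))<1/2$. $\square$

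***Part 4.*** *For every $\gamma\in\Gamma$, the map $x\mapsto\phi(\gamma x)^{-1}w(\gamma,x)\phi(x)$ is a.e. constant on each cell.*

*Proof of Part 4.* Let $\gamma\in S\cup\Gamma_0$. For a.e. $(x,y)\in R$, the function $\ell$ is smaller than $1/2$ at both $\gamma u(x,y)$ and $u(\gamma x,\gamma y)$. This follows from Part 3, since $e\in S$, $\ell$ is $\Gamma_0$-invariant and $\rho$ is $\Gamma$-invariant. Both points lie above $(\gamma x,\gamma y)$, so (2.b) forces
$$\gamma u(x,y)=u(\gamma x,\gamma y),\qquad\text{for a.e. }(x,y)\in R.$$
The elements $\gamma$ with this property form a group, so it holds for all $\gamma\in\Gamma$. Comparing third coordinates, we get
$$\phi(\gamma x)^{-1}w(\gamma,x)\phi(x)=\phi(\gamma y)^{-1}w(\gamma,y)\phi(y),\qquad\text{for a.e. }(x,y)\in R,$$
and Fubini's theorem gives the assertion. $\square$

Let $v(\gamma,a)$ be the constant value on the cell $r_n^{-1}(\{a\})$. Since cells have positive measure, $v$ inherits the cocycle identity from $w$. This proves Theorem B. $\blacksquare$

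**2.1. Remark.** Theorem B holds for an inverse limit of arbitrary p.m.p. actions on standard spaces $X_n$, finite or not, provided that $\Gamma_0$ acts ergodically on the limit. Two changes are needed in the proof.

First, take for $\mu_x^n$ the conditional measure of $\mu$ on the fibre of $r_n$ through $x$, so that $(R_n,\rho_n)$ is the relatively independent self-joining of $X$ over $X_n$. Second, choose the base points in Part 3 measurably. This is possible because the Borel map $r_n|_{X'}$ has a universally measurable right inverse on its image (the Jankov–von Neumann theorem, [Ke, 18.1 and 21.10]). Lemma 1.1 and Parts 1–4 are otherwise unchanged. They show that $\phi(\gamma x)^{-1}w(\gamma,x)\phi(x)$ is a.e. constant on almost every fibre, and so defines a measurable cocycle on $X_n$. We do not use this extension below.

## §3. Proof of OE superrigidity.

As in [I1, §4], we prove a statement which also covers stable orbit equivalence. The method, untwisting the cocycle attached to an orbit equivalence, goes back to Zimmer [Z].

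Let $\Gamma\curvearrowright(X,\mu)$ and $\Lambda\curvearrowright(Y,\nu)$ be as in Theorem A, and let $t>0$. We consider Borel maps $\theta:X\to Y$ which, after an invariant null set is discarded, have the following properties:

(i) $x'\in\Gamma x$ if and only if $\theta(x')\in\Lambda\theta(x)$;

(ii) $X$ has a countable Borel partition such that, on each piece, $\theta$ is injective and multiplies the measure of every Borel subset by $t$.

An orbit equivalence has these properties with $t=1$. More generally, a stable orbit equivalence is an isomorphism onto the amplified orbit relation of $\Lambda$ on a subset of $Y\times\mathbb N$ of measure $t$. Composing it with the projection to $Y$ gives a map satisfying (i) and (ii).

**3.1. Theorem.** *Suppose that $\theta$ satisfies (i) and (ii). Then there are a Borel map $\theta':X\to Y$ with $\theta'(x)\in\Lambda\theta(x)$, an $m$-cell $C$ (for some $m$) with stabilizer $\Gamma_1\subset\Gamma$, and an isomorphism $\psi$ of $\Gamma_1$ onto a finite index subgroup $\Lambda_1\subset\Lambda$, such that the following hold up to null sets.*

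*The map $\theta'|_C$ is injective, multiplies measure by $t$, and satisfies $\theta'(\gamma x)=\psi(\gamma)\theta'(x)$ for $\gamma\in\Gamma_1$. The sets $\lambda\theta'(C)$, $\lambda\in\Lambda/\Lambda_1$, partition $Y$, and $t=[\Gamma:\Gamma_1]/[\Lambda:\Lambda_1]$.*

*Proof.* By (ii), preimages of null sets are null, so we may assume that both actions are free at every point. The equation $\theta(\gamma x)=w(\gamma,x)\theta(x)$ then defines a cocycle $w$. Take $n,\phi,v$ from Theorem B, and set $\theta'(x)=\phi(x)^{-1}\theta(x)$. The map $\theta'$ again satisfies (i) and (ii); for (ii), refine the partition by the level sets of $\phi$. After discarding an invariant null set, we have $\theta'(\gamma x)=v(\gamma,r_n(x))\theta'(x)$ for all $\gamma$ and $x$.

Let $A$ be a set of positive measure on which $\theta'$ is injective. Since $E_m1_A\to1_A$ in $L^2$, there are $m\geq n$ and an $m$-cell $C$ with $\mu(A\cap C)>\mu(C)/2$. The stabilizer $\Gamma_1$ of $C$ fixes the point $a=r_n(C)$, so $\psi=v(\cdot,a)$ is a homomorphism on $\Gamma_1$. By construction, $\theta'(\gamma x)=\psi(\gamma)\theta'(x)$ for $\gamma\in\Gamma_1$ and $x\in C$. Put $\Lambda_1=\psi(\Gamma_1)$ and $Y_1=\theta'(C)$.

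***Claim 1.*** *$\psi$ is injective.*

*Proof of Claim 1.* Let $\gamma\in\ker\psi$. Since $A$ fills more than half of $C$, some $x\in A\cap C$ has $\gamma x\in A$. As $\theta'(\gamma x)=\theta'(x)$, we get $\gamma x=x$, and hence $\gamma=e$. $\square$

***Claim 2.*** *If $x,x'\in C$ and $\theta'(x')=\lambda\theta'(x)$, then $x'=\gamma x$ for some $\gamma\in\Gamma_1$ with $\psi(\gamma)=\lambda$.*

*Proof of Claim 2.* By (i), $x'=\gamma x$ for some $\gamma\in\Gamma$. The cells $\gamma C$ and $C$ meet, so $\gamma\in\Gamma_1$. Then $\psi(\gamma)\theta'(x)=\lambda\theta'(x)$, and freeness gives $\psi(\gamma)=\lambda$. $\square$

Claim 2 with $\lambda=e$, combined with Claim 1, shows that $\theta'|_C$ is injective. By (ii), it therefore multiplies measure by $t$. Claim 2 also shows that $\lambda Y_1\cap Y_1=\emptyset$ for $\lambda\notin\Lambda_1$. Thus the sets $\lambda Y_1$, $\lambda\in\Lambda/\Lambda_1$, are disjoint, and by ergodicity their union is conull. Hence $[\Lambda:\Lambda_1]\,t\,\mu(C)=1$, and in particular the index is finite. Finally, $\Gamma$ permutes the $m$-cells transitively, so $\mu(C)=[\Gamma:\Gamma_1]^{-1}$. $\blacksquare$

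*Proof of Theorem A.* Apply Theorem 3.1 with $t=1$. Any $\Gamma_1$-invariant Borel set $B\subset C$ equals $\Gamma B\cap C$, so it is null or conull in $C$. Thus $C$ is an ergodic component of $\Gamma_1$. Since $\theta'|_C$ is a conjugacy, $Y_1$ is an ergodic component of $\Lambda_1$.

Define $\tau=\theta'\circ\theta^{-1}$ on $\theta(C)$. This is a measure preserving bijection onto $Y_1$ which keeps each point in its $\Lambda$-orbit. To extend it, note that $U=Y\setminus\theta(C)$ and $V=Y\setminus Y_1$ have equal measure. Enumerate $\Lambda=\{\lambda_1,\lambda_2,\dots\}$. At step $i$, put $\tau(y)=\lambda_iy$ for every $y\in U$ not yet matched such that $\lambda_iy$ is a point of $V$ not yet matched.

The parts of $U$ and $V$ that are never matched have equal measure, and no translate of the first meets the second. By ergodicity both are null. So $\tau$ is an automorphism of $Y$ with $\tau(y)\in\Lambda y$ a.e., and $(\tau\circ\theta)|_C=\theta'|_C$ is the required conjugacy. $\blacksquare$
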